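\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx,geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\w}{\mathsf w}
\newcommand{\bM}{\mathbf M}
\newcommand{\bx}{\mathbf x}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cell}[1]{\begin{tabular}{@{}l@{}}#1\end{tabular}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\hdet}{hdet}

\begin{document}

\title[Cubic Calabi-Yau Algebras and Jordan Forms]{The Classification of Cubic Calabi-Yau Algebras by Jordan Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mori and Ueyama classified the superpotentials whose Jacobian algebras are 3-dimensional noetherian cubic Calabi-Yau algebras, together with their geometric pairs. We give a short proof of their theorem. A superpotential of degree 4 in two variables is the same thing as a self-adjoint operator on the 3-dimensional space of binary quadratic forms, and the classification is the list of Jordan forms of this operator up to a scalar. The Calabi-Yau property fails exactly when the eigenvalues have the form $0,\lambda,\pm\lambda$. As an application, we recover their formula for the homological determinant and explain its one exception.
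\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero, and isomorphisms of algebras are understood to be graded. The 3-dimensional AS-regular algebras of \cite{AS}, \cite{ATV} are either quadratic on three generators or cubic on two, and the Calabi-Yau algebras among them are Jacobian algebras $J(\w)$ of superpotentials (\cite{B}). The superpotentials which occur were found by Mori and Smith in the quadratic case (\cite{MS1}), and by Mori and Ueyama in the cubic case (\cite[Theorem 3.6]{MU}). The cubic answer is a table of twelve rows, giving the relations, the point scheme $E$ and its automorphism $\tau$.

The proof in \cite{MU} begins by putting the commutative image of $\w$, a binary quartic, into one of six normal forms. For each form it tests the Calabi-Yau property, computes $E$ and $\tau$, and passes to subcases, some of which are then identified by changes of variables. Iyudu and Shkarin also classified these Jacobian algebras, with their isomorphisms and Hilbert series, using explicit substitutions (\cite[Theorem 1.8]{IS}). Cubic AS-regular algebras with non-integral point scheme are classified in \cite{MaS} and \cite{IMS}, one type of $E$ at a time. In this paper, we derive the whole table of \cite{MU} from the formula
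\[
\w(p,q,r,s)=\la pr,\,A_\w(qs)\ra .
\]
Here $\w$ is viewed as a 4-linear form, the arguments in \emph{opposite} positions are multiplied to give two binary quadratic forms, and $\la\ ,\ \ra$ is the discriminant pairing. The formula defines a $3\times3$ matrix $A_\w$.

Section 2 fixes notation and states the general results on AS-regular algebras that we quote. The principal one is the regularity criterion of \cite{ATV}, on which \cite{MU} also rests. No result of \cite{MU} is used.

Section 3 contains the proof, which has three steps.
\begin{enumerate}
\item Two superpotentials are equivalent if and only if their operators have the same Jordan form up to a scalar (Proposition \ref{prop.jordan}).
\item $J(\w)$ is 3-dimensional Calabi-Yau if and only if the eigenvalues of $A_\w$ are not of the form $0,\lambda,\pm\lambda$ (Theorem \ref{thm.cy}).
\item If $A_\w$ is invertible, then the shape of $E$ is given by the Jordan form of $A_\w^2$ (Proposition \ref{prop.E}).
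\end{enumerate}
Listing the Jordan forms of size 3 then produces the table (Theorem \ref{thm.main}). Binary quartics need not be classified beforehand, and the row-by-row regularity tests, the Jacobian criterion and the changes of variables all disappear. In Section 4, the theorem of \cite{MU} on homological determinants is deduced in a few lines.

Turning a tensor in $(k^2)^{\otimes4}$ into a matrix under an orthogonal group is a known device. With $\mathrm{SL}_2\times \mathrm{SL}_2\to\mathrm{SO}_4$ and Jordan forms, it classifies states of four qubits (\cite{VDDV}, \cite{CD}). The work closest to ours is that of Okawa and Ueda, who regard potentials on the conifold quiver as symmetric $4\times4$ matrices in order to compute their GIT quotient (\cite[Section 5]{OU}). We use the analogue for $\mathrm{SL}_2\to\mathrm{SO}_3$, which we have not seen applied to the present problem. Lemma \ref{lem.orth} is classical linear algebra (\cite[Chapter XI]{G}), and writing $\tau$ as a product of two involutions is familiar from Poncelet's porism (\cite{GH}).

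\section{Preliminaries}

\subsection{Superpotentials}

Let $V$ have basis $x,y$, and let $\xi,\eta$ be the dual basis of $V^*$. We regard tensors in $V^{\otimes m}$ as $m$-linear forms on $V^*$, and write $\PP^1$ for the space of lines in $V^*$. A \emph{superpotential} is an element $\w\in V^{\otimes4}$ with $\w(p,q,r,s)=\w(q,r,s,p)$. Thus $\w=\sum c_i\w_i$, where the $\w_i$ are the sums over the cyclic orbits of monomials, numbered as in \cite{MU}:
\begin{align*}
\w_1&=x^2y^2+xy^2x+y^2x^2+yx^2y, & \w_2&=xyxy+yxyx,\\
\w_3&=x^3y+x^2yx+xyx^2+yx^3, & \w_5&=x^4,\\
\w_4&=y^3x+y^2xy+yxy^2+xy^3, & \w_6&=y^4.
\end{align*}
Write $\w=x\,\partial_x\w+y\,\partial_y\w$, so that
\begin{equation}\label{eq.rel}
\begin{aligned}
\partial_x\w&=c_1(xy^2+y^2x)+c_2yxy+c_3(x^2y+xyx+yx^2)+c_4y^3+c_5x^3,\\
\partial_y\w&=c_1(yx^2+x^2y)+c_2xyx+c_3x^3+c_4(y^2x+yxy+xy^2)+c_6y^3.
\end{aligned}
\end{equation}
The \emph{Jacobian algebra} is $J(\w)=k\la x,y\ra/(\partial_x\w,\partial_y\w)$. The Jacobian algebra of an arbitrary tensor is by definition that of its cyclic average, so it suffices to consider superpotentials.

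For $g\in\GL(V^*)$, put $\w^g(p,q,r,s)=\w(gp,gq,gr,gs)$. Then $\w^g=\sigma^{\otimes4}(\w)$ for the transpose $\sigma\in\GL(V)$ of $g$, and $\sigma$ induces an isomorphism $J(\w)\to J(\w^g)$. We call $\w$ and $\w^g$ \emph{equivalent}. Taking $g$ scalar shows that $\w$ is equivalent to its nonzero multiples.

Let $\bx=(x,y)^T$, and let $\bM$ be the $2\times2$ matrix over $V^{\otimes2}$ with $\w=\bx^T\bM\bx$. Its value $\bM(q,r)$ at
\[
q=x_1\xi+y_1\eta,\qquad r=x_2\xi+y_2\eta
\]
is the matrix of the bilinear form $(p,s)\mapsto\w(p,q,r,s)$. The \emph{Hessian} of $\w$ is the form $H(q,r)=\det\bM(q,r)$ of bidegree $(2,2)$. We call $\w$ \emph{degenerate} if $\bM(q,r)=0$ for some nonzero $q,r$. This property is preserved by equivalence.

\subsection{Calabi-Yau Algebras}

A connected graded algebra $S$ is \emph{3-dimensional AS-regular} if it has global dimension 3, and $\operatorname{Ext}^i_S(k,S)$ is 1-dimensional for $i=3$ and zero otherwise. It is \emph{3-dimensional Calabi-Yau} if it has a finite resolution by finitely generated graded projective bimodules, and $\operatorname{Ext}^i_{S^e}(S,S^e)$ is a shift of the bimodule $S$ for $i=3$ and zero otherwise. We quote the following facts.

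\begin{theorem}\label{thm.known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Lemma 1.2]{RRZ})} A connected graded 3-dimensional Calabi-Yau algebra is 3-dimensional AS-regular.
\item \textup{(\cite[Corollary 4.5]{MS2}; see also \cite{BSW})} A 3-dimensional AS-regular algebra $k\la x,y\ra/(R)$ with $R\subset V^{\otimes3}$ is Calabi-Yau if and only if $(R\otimes V)\cap(V\otimes R)$ is spanned by a superpotential.
\item \textup{(\cite[Theorems 1 and 8.1]{ATV}, \cite[Theorem 3.9]{ATV2})} Let $\bM$ be a $2\times2$ matrix over $V^{\otimes2}$ such that the entries of $\bM\bx$ and those of $\bx^T\bM$ span the same 2-dimensional space $R$. Then $S=k\la x,y\ra/(R)$ is 3-dimensional AS-regular of polynomial growth if and only if the entries of $\bM$ have no common zero in $\PP^1\times\PP^1$. In this case $S$ is a noetherian domain, and the zeros $(q,r,s)\in(\PP^1)^3$ of $R$ form the graph of an automorphism $\tau:(q,r)\mapsto(r,s)$ of $E=\{\det\bM=0\}\subset\PP^1\times\PP^1$.
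\end{enumerate}
\end{theorem}

One calls $E$ the \emph{point scheme} and $(E,\tau)$ the \emph{geometric pair} of $S$. We say that a superpotential $\w$ is \emph{Calabi-Yau} if $J(\w)$ is 3-dimensional Calabi-Yau. The next statement is standard (compare \cite[Theorem 3.4]{MU} and \cite[Lemma 1.4]{IS}).

\begin{proposition}\label{prop.std}
A superpotential is Calabi-Yau if and only if it is not degenerate. Two Calabi-Yau superpotentials have isomorphic Jacobian algebras if and only if they are equivalent.
\end{proposition}

\begin{proof}
Let $S=J(\w)$, $R=k\partial_x\w+k\partial_y\w$ and $W=(R\otimes V)\cap(V\otimes R)$. By cyclic invariance, both $\bM\bx$ and $\bx^T\bM$ have entries $\partial_x\w,\partial_y\w$. In particular $\w\in W$.

If $S$ is 3-dimensional AS-regular, then the minimal resolution of $k$ is self-dual, so it has the form $0\to S(-4)\to S(-3)^2\to S(-1)^2\to S$. Hence $\dim R=2$ and the Hilbert series is $(1-t)^{-2}(1-t^2)^{-1}$. So $S$ has polynomial growth, and $9=\dim S_4=16-8+\dim W$ gives $W=k\w$.

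By Theorem \ref{thm.known} (1) and (3), a Calabi-Yau $\w$ is therefore not degenerate. Conversely, let $\w$ be nondegenerate. For $q\neq0$ we have $\w(-,q,-,-)\ne0$, hence $\w(q,-,-,-)\neq0$, so $\dim R=2$. Then $S$ is AS-regular by (3), and Calabi-Yau by (2). Finally, an isomorphism $J(\w)\to J(\w')$ of such algebras carries $R$ to $R'$, and so $W=k\w$ to $W'=k\w'$.
\end{proof}

\section{Classification by Jordan Forms}

\subsection{Superpotentials as Operators}

Let $U$ be the space of quadratic forms in the commuting variables $\xi,\eta$, with basis $\xi^2,\xi\eta,\eta^2$. For $f=f_0\xi^2+f_1\xi\eta+f_2\eta^2$, the discriminant $\la f,f\ra=f_1^2-4f_0f_2$ defines a nondegenerate symmetric bilinear form on $U$. The isotropic vectors are the squares. The group $\GL(V^*)$ acts on $U$, and $\la gf,gf'\ra=(\det g)^2\la f,f'\ra$, where $\det g$ is taken on $V^*$. We also have
\begin{equation}\label{eq.ev}
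\la r^2,f\ra=-2(f_0y_2^2-f_1x_2y_2+f_2x_2^2),
\end{equation}
so for $r\ne0$ the equation $\la r^2,f\ra=0$ says that $r$ divides $f$.

If $B$ is a symmetric bilinear form on $U$, then $(p,q,r,s)\mapsto B(pr,qs)$ is a superpotential, because a cyclic shift only exchanges $pr$ and $qs$. Comparing the coefficients of one monomial from each $\w_i$, we see that it equals $\sum c_i\w_i$ exactly when $B$ has the Gram matrix below. Let $G$ be the Gram matrix of $\la\ ,\ \ra$, and put $A_\w=G^{-1}B$:
\begin{equation}\label{eq.mat}
B=\begin{pmatrix}c_5&c_3&c_2\\c_3&c_1&c_4\\c_2&c_4&c_6\end{pmatrix},\quad
G=\begin{pmatrix}0&0&-2\\0&1&0\\-2&0&0\end{pmatrix},\quad
A_\w=\begin{pmatrix}-\frac{c_2}2&-\frac{c_4}2&-\frac{c_6}2\\c_3&c_1&c_4\\-\frac{c_5}2&-\frac{c_3}2&-\frac{c_2}2\end{pmatrix}.
\end{equation}
Thus $\w\mapsto A_\w$ is a linear bijection from superpotentials to self-adjoint operators on $U$. It is characterized by the first of the following formulas, which implies the second:
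\begin{equation}\label{eq.key}
\w(p,q,r,s)=\la pr,A_\w(qs)\ra,\qquad A_{\w^g}=(\det g)^2\,g^{-1}A_\w\,g .
\end{equation}

\begin{lemma}\label{lem.orth}
If two self-adjoint operators $A,A'$ on $U$ are similar, then $A'=g^{-1}Ag$ for some $g\in\GL(V^*)$.
\end{lemma}

\begin{proof}
Let $A'=h^{-1}Ah$ with $h\in\GL(U)$. Taking adjoints shows that $hh^*$ commutes with $A$. The invertible operator $hh^*$ has a square root $t$ which is a polynomial in $hh^*$ (use the binomial series on each generalized eigenspace). Then $t$ is self-adjoint and commutes with $A$, so $u=t^{-1}h$ satisfies $uu^*=1$ and $A'=u^{-1}Au$. Being orthogonal, $u$ preserves the conic of squares in the projective plane of $U$. This conic is isomorphic to $\PP^1$ by $q\mapsto q^2$, so $u$ acts on it as some $g\in\GL(V^*)$ does. The conic contains four points in general position, so $u$ is a scalar multiple of $g$ on $U$.
\end{proof}

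Combining the lemma with \eqref{eq.key} gives the following.

\begin{proposition}\label{prop.jordan}
Two superpotentials $\w,\w'$ are equivalent if and only if $A_{\w'}$ is similar to a nonzero multiple of $A_\w$. \qed
\end{proposition}

We write a Jordan form as the list of its blocks, with a subscript for a block of size greater than 1. By \eqref{eq.mat}, every Jordan form occurs:
\begin{equation}\label{eq.nf}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
A_\w&\w&\overline\w\\ \hline
{[a,b,c]}&a\w_1-(b+c)\w_2+(b-c)(\w_5+\w_6)&(b-c)(x^4+y^4)+2(2a-b-c)x^2y^2\\
{[a,b_2]}&a\w_1-2b\w_2+e\w_5\quad(e\neq0)&ex^4+4(a-b)x^2y^2\\
{[a_3]}&a\w_1-2a\w_2+\w_3&4x^3y
\end{array}
\end{equation}
The last column, needed for the point schemes, is the image of $\w$ in $k[x,y]$. As a function on $V^*$, it is $\overline\w(q)=\la q^2,A_\w q^2\ra$.

\subsection{The Calabi-Yau Condition}

\begin{theorem}\label{thm.cy}
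For a superpotential $\w$, the following are equivalent:
\begin{enumerate}
\item $\w$ is not Calabi-Yau;
\item the three eigenvalues of $A_\w$ are $0,\lambda,\lambda$ or $0,\lambda,-\lambda$ for some $\lambda\in k$;
\item $\w$ is equivalent to one of $\;0,\ \w_5,\ \w_3,\ \w_2,\ \w_2+\w_5,\ \w_5+\w_6$.
\end{enumerate}
\end{theorem}

\begin{proof}
All three conditions are invariant under equivalence, and (1) means that $\w$ is degenerate. Note that
\[
\bM(\eta,\eta)=\begin{pmatrix}c_1&c_4\\c_4&c_6\end{pmatrix},\qquad
\bM(\xi,\eta)=\begin{pmatrix}c_3&c_1\\c_2&c_4\end{pmatrix}.
\]

(1) $\Rightarrow$ (2). Every point of $\PP^1\times\PP^1$ can be moved by $\GL(V^*)$ to $(\eta,\eta)$ or $(\xi,\eta)$, so we may assume that one of these two matrices is zero. In the first case $A_\w$ is triangular with diagonal $-c_2/2,\,0,\,-c_2/2$. In the second it has a zero row and trace zero.

(2) $\Rightarrow$ (3). Up to a scalar, the possible Jordan forms are
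\[
[0,0,0],\quad[0,0_2],\quad[0_3],\quad[0,1,1],\quad[0,1_2],\quad[0,1,-1].
\]
By \eqref{eq.nf} these belong, in order and up to a scalar, to the superpotentials in (3). Apply Proposition \ref{prop.jordan}.

(3) $\Rightarrow$ (1). The first five have $\bM(\eta,\eta)=0$, and the last has $\bM(\xi,\eta)=0$.
\end{proof}

\subsection{Geometric Pairs}

Write $A=A_\w$, and let $\adj$ denote the adjugate matrix.

\begin{lemma}\label{lem.H}
With $n_i=(y_i^2,-x_iy_i,x_i^2)^T$, we have
\[
H(q,r)=n_2^T\adj(B)\,n_1=-\la r^2,\adj(A)\,q^2\ra .
\]
In particular, $E$ is stable under the flip $\iota:(q,r)\mapsto(r,q)$.
\end{lemma}

\begin{proof}
Multiplication by $x_i\xi+y_i\eta$ is a map $V^*\to U$ with matrix $P_i=\left(\begin{smallmatrix}x_i&0\\y_i&x_i\\0&y_i\end{smallmatrix}\right)$, and $\bM(q,r)=P_2^TBP_1$. The signed maximal minors of $P_i$ form the vector $n_i$, so the first equality is the Cauchy-Binet formula. For the second, use $Gq^2=-2n_1$, $Gr^2=-2n_2$ and $\adj(B)=\adj(A)\adj(G)=-4\adj(A)G^{-1}$.
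\end{proof}

When $c_4=c_3c_6=0$, as for all our normal forms, the lemma reads
\begin{equation}\label{eq.H}
\begin{aligned}
H={}&(c_1c_5-c_3^2)x_1^2x_2^2+c_1c_6y_1^2y_2^2-c_1c_2(x_1^2y_2^2+y_1^2x_2^2)\\
&+(c_5c_6-c_2^2)x_1y_1x_2y_2-c_2c_3x_1x_2(x_1y_2+y_1x_2).
\end{aligned}
\end{equation}
In describing $E$, we let $(m,n)$ stand for an irreducible curve of that bidegree.

\begin{proposition}\label{prop.E}
Suppose that $A$ is invertible. Then the first projection $E\to\PP^1$ is a double cover with branch form $\Delta(q)=\la q^2,A^{-2}q^2\ra$, and $E$ is as follows, where $a,b,c$ are distinct.
\begin{center}
\upshape
\begin{tabular}{l|l|l}
$A^2$&root multiplicities of $\Delta$&$E$\\ \hline
$[a,b,c]$&$1,1,1,1$&irreducible and smooth\\
$[a,b_2]$&$2,1,1$&irreducible with a node\\
$[a_3]$&$3,1$&irreducible with a cusp\\
$[a,b,b]$&$2,2$&$(1,1)+(1,1)$, meeting at two points\\
$[a,a_2]$&$4$&$(1,1)+(1,1)$, meeting at one point\\
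$[a,a,a]$&$\Delta=0$&$2(1,1)$
\end{tabular}
\end{center}
If $E$ has two distinct components, then exactly one of $\iota$ and $\tau$ exchanges them.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.H}, $E$ has the equation $\la r^2,A^{-1}q^2\ra=0$. By \eqref{eq.ev}, for each $q\ne0$ the left side is a nonzero quadratic form in $r$, with discriminant $4\la A^{-1}q^2,A^{-1}q^2\ra=4\Delta(q)$. So $E$ contains no fiber of the first projection, and by symmetry none of the second. Completing the square gives $E$ the local equation $z^2=\Delta$ over $\PP^1$. Hence $E=2(1,1)$ if $\Delta=0$. If $\Delta$ is a nonzero square, then $E$ splits into two curves $(1,1)$ which meet over the roots of $\Delta$. Otherwise $E$ is reduced and irreducible, with a node over a double root, a cusp over a triple root, and no other singularity. Thus the second column determines the third.

The operator $A^{-2}$ is self-adjoint, and its Jordan form is in the same line of the table as that of $A^2$. By Proposition \ref{prop.jordan}, $\Delta$ is therefore, in suitable coordinates, the corresponding quartic in \eqref{eq.nf}. Its multiplicities are evident except in the first line. There it is $u(x^4+y^4)+2vx^2y^2$ with $u(v^2-u^2)=4(b-c)(a-b)(a-c)\neq0$, so its roots are simple.

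Finally, let $\tau(q,r)=(r,s)$. By \eqref{eq.key}, $A(qs)$ is orthogonal to $rV^*$, so it is a multiple of $r^2$ by \eqref{eq.ev}. Thus $qs$ is proportional to $A^{-1}r^2$, which by \eqref{eq.ev} means that $(r,q)$ and $(r,s)$ make up the fiber of $E$ over $r$. So $\tau$ acts on points as $\iota$ followed by the exchange of the two sheets. This proves the last assertion.
\end{proof}

\subsection{The Classification}

\begin{theorem}[{cf. \cite[Theorem 3.6]{MU}}]\label{thm.main}
A superpotential is Calabi-Yau if and only if it is equivalent to one in Table \ref{tab}. For each $\w$ in the table, $J(\w)$ is noetherian, its relations are \eqref{eq.rel}, and its Hessian and geometric pair are as listed. Algebras in different rows are not isomorphic. Two algebras in the same row are isomorphic if and only if their unordered triples of eigenvalues are proportional.
\end{theorem}

\begin{table}[htbp]
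\centering
\renewcommand{\arraystretch}{1.25}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|l|l|l|l|l|}
\hline
&$\w$&$A_\w$&$H$, up to a nonzero scalar&$(E,\tau)$\\ \hline\hline
(1)&$\w_1-2\w_2$&$[1,1,1]$&$(x_1y_2-y_1x_2)^2$&$2(1,1)$\\ \hline
(2)&$\w_1-2\w_2-2\w_5$&$[1,1_2]$&$(x_1y_2-y_1x_2)^2-x_1^2x_2^2$&\cell{$(1,1)+(1,1)$, one common point;\\ $\tau$ preserves each component}\\ \hline
(3)&$\w_1-2\w_2+\w_3$&$[1_3]$&\cell{$2(x_1y_2-y_1x_2)^2-x_1^2x_2^2$\\ $\quad+2x_1x_2(x_1y_2+y_1x_2)$}&irreducible with a cusp\\ \hline
(4.1)&$\w_1$&$[1,0,0]$&$0$&$\PP^1\times\PP^1$\\ \hline
(4.2)&$\w_1+2\w_2$&$[1,-1,-1]$&$(x_1y_2+y_1x_2)^2$&$2(1,1)$\\ \hline
(4.3)&\cell{$\alpha\w_1+\beta\w_2$\\ $\alpha\beta\ne0,\ \beta\neq\pm2\alpha$}&$[\alpha,-\frac\beta2,-\frac\beta2]$&$\alpha(x_1^2y_2^2+y_1^2x_2^2)+\beta x_1y_1x_2y_2$&\cell{$(1,1)+(1,1)$, two common points;\\ $\tau$ preserves each component}\\ \hline
(5.1)&$\w_1+4\w_5$&$[1,0_2]$&$x_1^2x_2^2$&\cell{$2(1,0)+2(0,1)$;\\ $\tau$ exchanges the components}\\ \hline
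(5.2)&$\w_1+2\w_2+8\w_5$&$[1,(-1)_2]$&$(x_1y_2+y_1x_2)^2-4x_1^2x_2^2$&\cell{$(1,1)+(1,1)$, one common point;\\ $\tau$ exchanges the components}\\ \hline
(5.3)&\cell{$\alpha\w_1+\beta\w_2+\w_5$\\ $\alpha\beta\ne0,\ \beta\neq\pm2\alpha$}&$[\alpha,(-\frac\beta2)_2]$&\cell{$\alpha\beta(x_1^2y_2^2+y_1^2x_2^2)-\alpha x_1^2x_2^2$\\ $\quad+\beta^2x_1y_1x_2y_2$}&irreducible with a biflecnode\\ \hline
(6.1)&\cell{$\gamma\w_2+\w_5+\w_6$\\ $\gamma\neq0,\pm1$}&$[0,\frac{1-\gamma}2,\frac{-1-\gamma}2]$&$x_1y_1x_2y_2$&\cell{$(1,0)+(1,0)+(0,1)+(0,1)$;\\ $\tau$ is a 4-cycle on the components}\\ \hline
(6.2)&\cell{$\w_1+\gamma(\w_5+\w_6)$\\ $\gamma\neq0,\pm2$}&$[1,\frac\gamma2,-\frac\gamma2]$&$x_1^2x_2^2+y_1^2y_2^2+\gamma x_1y_1x_2y_2$&\cell{$(1,1)+(1,1)$, two common points;\\ $\tau$ exchanges the components}\\ \hline
(6.3)&\cell{$\alpha\w_1+\beta\w_2+\w_5+\w_6$\\ $\alpha\ne0,\ \beta\neq0,\pm1,$\\ $\beta\neq2\alpha\pm1,\ -2\alpha\pm1$}&$[\alpha,\frac{1-\beta}2,\frac{-1-\beta}2]$&\cell{$\alpha\beta(x_1^2y_2^2+y_1^2x_2^2)$\\ $\quad-\alpha(x_1^2x_2^2+y_1^2y_2^2)$\\ $\quad+(\beta^2-1)x_1y_1x_2y_2$}&irreducible and smooth\\ \hline
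\end{tabular}}
\medskip
\caption{The Calabi-Yau superpotentials, with rows numbered as in \cite{MU}}
\label{tab}
\end{table}

\begin{proof}
By Propositions \ref{prop.std} and \ref{prop.jordan}, the isomorphism classes correspond to the Jordan forms, up to a scalar, which Theorem \ref{thm.cy} allows. We list them, taking representatives from \eqref{eq.nf}.
\begin{itemize}
\item The form $[a_3]$ is allowed exactly when $a\neq0$. This is row (3).
\item The forms $[a,b,b]$ and $[a,b_2]$ are allowed exactly when $a\ne0$. According as $b$ is $a$, $0$, $-a$ or none of these, the first gives rows (1), (4.1), (4.2), (4.3), and the second gives rows (2), (5.1), (5.2), (5.3).
\item Let $a,b,c$ be distinct. If one of them is zero, say $a$, then $[a,b,c]$ is allowed exactly when $b\neq-c$, and scaling to $b-c=1$ gives (6.1). If none is zero and two are opposite, say $c=-b$, then scaling to $a=1$ gives (6.2). Otherwise $a^2,b^2,c^2$ are distinct and nonzero, and scaling to $b-c=1$ gives (6.3).
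\end{itemize}
These cases are disjoint and stable under scaling, and within a row the eigenvalues determine the Jordan form. The algebras are noetherian by Theorem \ref{thm.known}, and their Hessians are given by \eqref{eq.H}. It remains to read off the last column.

In nine rows $A$ is invertible. Squaring then preserves the sizes of the Jordan blocks, and Proposition \ref{prop.E} gives $E$. In (5.3), the node is the origin of the chart $y_1=y_2=1$, where $H$ has no cubic terms. So both branches have a flex there, that is, the node is a biflecnode. In the four rows with two components, the factors of $H$ are, for suitable $\rho\in k^\times$,
\begin{align*}
\text{(2)}&\quad x_1y_2-y_1x_2\pm x_1x_2, & \text{(4.3)}&\quad x_1y_2-\rho^{\pm1}y_1x_2,\\
\text{(5.2)}&\quad x_1y_2+y_1x_2\pm2x_1x_2, & \text{(6.2)}&\quad x_1x_2-\rho^{\pm1}y_1y_2.
\end{align*}
The flip exchanges the components in the upper line and preserves them in the lower line, so $\tau$ does the opposite.

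In rows (4.1), (5.1) and (6.1), $H$ is zero or a monomial, so $E$ is as listed. The automorphism $\tau$ carries a component $\PP^1\times\{r\}$ onto $\{r\}\times\PP^1$, which settles (5.1). In (6.1), the relation $\gamma yxy+x^3$ forces $\tau(\eta,r)=(r,\xi)$ for general $r$. Hence $\tau$ acts by
\[
\{x_2=0\}\to\{x_1=0\}\to\{y_2=0\}\to\{y_1=0\},
\]
and is a 4-cycle on the components.
\end{proof}

\begin{remark}
In \cite{MU}, rows (6.1) and (6.2) are also described inside the family $\alpha\w_1+\beta\w_2+\w_5+\w_6$. The eigenvalues in this family are $\alpha$ and $(\pm1-\beta)/2$. So a member lies in (6.1) exactly when $\alpha=0$, $\beta\neq0,\pm1$ or $\beta=\pm1$, $\alpha\neq0,\pm1$. It lies in (6.2) exactly when $\beta=0$, $\alpha\ne0,\pm\frac12$ or $\beta=2\alpha\pm1$, $\beta\ne0,\pm1$. These are the conditions given there.
\end{remark}

\begin{corollary}[{\cite[Theorem 3.7, Corollary 3.8]{MU}}]
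If a nonzero superpotential $\w$ is not Calabi-Yau, then $J(\w)$ is isomorphic to the quotient of $k\la x,y\ra$ by one of the ideals
\[
(x^3),\quad(x^3,\ x^2y+xyx+yx^2),\quad(yxy,\ xyx),\quad(yxy+x^3,\ xyx),\quad(x^3,\ y^3).
\]
Consequently, a nonzero superpotential is Calabi-Yau if and only if its Jacobian algebra is a domain.
\end{corollary}

\begin{proof}
The list is Theorem \ref{thm.cy} (3). Each of these ideals contains a monomial, so no quotient is a domain. In the Calabi-Yau case, $J(\w)$ is a domain by Theorem \ref{thm.known} (3).
\end{proof}

\section{An Application to Homological Determinants}

Let $\w$ be a Calabi-Yau superpotential and $\sigma$ a graded automorphism of $J(\w)$, which we identify with its restriction to $V$. By \cite[Theorem 3.3]{MS2}, the homological determinant of $\sigma$ is the scalar determined by $\sigma^{\otimes4}(\w)=(\hdet\sigma)\w$.

\begin{theorem}[{\cite[Theorem 4.8]{MU}}]
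The equality $\hdet\sigma=(\det\sigma)^2$ fails for some graded automorphism $\sigma$ of $J(\w)$ if and only if
\[
J(\w)\cong k\la x,y\ra/(xy^2+yxy+y^2x+\sqrt{-3}\,x^3,\ \ yx^2+xyx+x^2y+\sqrt{-3}\,y^3).
\]
\end{theorem}

\begin{proof}
The displayed algebra has superpotential $\w_1+\w_2+\sqrt{-3}(\w_5+\w_6)$. By \eqref{eq.nf}, its Jordan form is $[1,\omega,\omega^2]$, where $\omega$ is a primitive cube root of unity.

Let $A=A_\w$, let $g$ be the transpose of $\sigma$, and put $\zeta=\hdet\sigma/(\det\sigma)^2$. Then $g^{-1}Ag=\zeta A$ by \eqref{eq.key}, so multiplication by $\zeta$ permutes the eigenvalues of $A$. These are not all zero by Theorem \ref{thm.cy}. If $\zeta\neq1$, they are therefore $0,\lambda,-\lambda$ or $\lambda,\omega\lambda,\omega^2\lambda$ with $\lambda\ne0$. Theorem \ref{thm.cy} excludes the first case, and the second gives the displayed algebra by Proposition \ref{prop.jordan}.

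Conversely, for that algebra $\omega A$ is similar to $A$, so Lemma \ref{lem.orth} provides $g$ with $g^{-1}Ag=\omega A$. Then $\w^g=\omega(\det g)^2\w$, and the transpose of $g$ is an automorphism $\sigma$ with $\hdet\sigma=\omega(\det\sigma)^2$.
\end{proof}

\end{document}
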